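\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ee}{\varepsilon}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\mathbf{S}}
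\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\z}{\mathbf{0}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of the First Passage Time Asymptotics\\
for Branching Random Walks in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau_x$ be the first time at which a supercritical branching random walk
in $\R^d$ visits a unit ball at distance $x$ from the origin. Blanchet, Cai,
Mohanty and Zhang identified the linear and logarithmic terms of $\tau_x$, with
an error $O_\p(\log\log x)$ for spherically symmetric jumps and $o_\p(\log x)$
in general. Blanchet and Zhang reduced the error to $O_\p(1)$ by a multi-scale
analysis of the genealogy. We give a short proof of the $O_\p(1)$ result that
treats both cases at once. Its only inputs on random walks are the classical
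local limit theorem and a cycle lemma, which we prove. The main step is to
estimate an exponentially weighted volume of the region occupied by the
particles, instead of their number.
\end{abstract}

\section{Introduction}

The maximum of a one-dimensional branching random walk (BRW) at time $n$ lies
within $O_\p(1)$ of $c_1n-\frac{3}{2c_2}\log n$, for explicit constants
$c_1,c_2$. This goes back to Bramson \cite{Bramson} for branching Brownian
motion; for BRW see \cite{ABR,Aidekon,AS,BDZ,HuShi}. In dimension $d$, if one
asks for a particle in a given unit ball, the factor $3$ becomes $d+2$. This
was found for the Fisher--KPP equation by G\"artner \cite{Gartner}, and
periodic and lattice versions of that equation are treated in
\cite{Shabani,Hu}.

The corresponding first passage times (FPT) were proposed in \cite{ZMBC} as a
model for shortest paths in polymer networks. For BRW with general jumps, their
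asymptotics are due to Blanchet, Cai, Mohanty and Zhang \cite{BCMZ}. Theorem~1
there assumes spherical symmetry and has error $O_\p(\log\log x)$. Theorem~3
drops the symmetry, uses random walks in cones, and has error $o_\p(\log x)$.
Both rest on a separately proved concentration inequality. Blanchet and Zhang
\cite{BZ} then obtained the error $O_\p(1)$ in both cases. Their proof takes
some fifty pages, builds on \cite{BCMZ}, and analyzes the clusters formed by
the particles near the front. They remark that a modified second moment method
might also give tightness.

This paper gives a direct proof of the $O_\p(1)$ asymptotic, and hence of the
main theorems of \cite{BCMZ}. The statement is that of \cite{BZ}; the
contribution is the proof. It uses no result from either paper, no asymptotics
for the one-dimensional maximum, no a priori concentration, and no theory of
conditioned random walks. The results are stated in Section~\ref{sec:results},
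the argument is outlined in Section~\ref{sec:strategy}, and complete proofs are
in Section~\ref{sec:proofs}.

\subsection{Notation and assumptions}\label{sec:notation}

The process starts with one particle at $\z\in\R^d$, where $d\geq1$. Each
particle has $i$ children with probability $p_i$, and each child is displaced
from its parent by a copy of a random vector $\bxi$. All these choices are
independent. We assume $\rho:=\sum_i ip_i>1$. Let $V_n$ be the $n$-th
generation, $Z_n=\#V_n$, and let $S=\{Z_n\geq 1\text{ for all }n\}$ be the
survival event. For $v\in V_n$ we write $\bet(v)$ for its position and
$v_0,\dots,v_n=v$ for its ancestral line. Let $B_\bz$ be the unit ball centered
at $\bz$, let $\be_1=(1,0,\dots,0)$, and put $B_x=B_{x\be_1}$. The FPT is
\[
 \tau_x=\min\{n\geq0:\bet(v)\in B_x\text{ for some }v\in V_n\}.
\]
With $\Lambda(\bla)=\log\E[e^{\bla\cdot\bxi}]$, our assumptions are:
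\begin{itemize}
\item[(A1)] $\sum_i i^2p_i<\infty$;
\item[(A2)] $\bxi$ is integrable and $\E[\bxi]=\z$;
\item[(N)] $|\E[e^{\mathrm{i}\bt\cdot\bxi}]|<1$ for every $\bt\neq\z$;
\item[(T)] there are $c_1>0$ and a vector $\bc_2$, near which $\Lambda$ is
finite, such that
\[
 \nabla\Lambda(\bc_2)=c_1\be_1
 \qquad\text{and}\qquad
 c_1\be_1\cdot\bc_2-\Lambda(\bc_2)=\log\rho .
\]
\end{itemize}
Jensen's inequality and (A2) give $\Lambda\geq0$, so
$\kappa:=c_1\be_1\cdot\bc_2>0$. Set
\[
 \gamma:=\frac{d+2}{2},\qquad A(x):=\frac{x}{c_1}+\frac{\gamma}{\kappa}\log x .
\]

Conditions (A1) and (A2) are those of \cite{BCMZ}. The other two cover both
settings of that paper, as follows.

\emph{Spherically symmetric jumps.} Assumption (A3) of \cite{BCMZ} says that
$\bxi$ is spherically symmetric and $\p(\bxi=\z)<1$. Assumption (A4) provides
$c_1$ and $c_2$ satisfying (T) for the first coordinate of
$\bxi$.\footnote{The formulation of (A4) in \cite{BCMZ} includes the assertions
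that $c_1$ is interior to the range of the derivative of the log-moment
generating function, and that this function is finite near $c_2$. We read them
as part of the assumption.} Since $\Lambda$ is radial, (T) holds with
$\bc_2=c_2\be_1$, so $\kappa=c_1c_2$; moreover $\Lambda$ is finite near $\z$.
If $d\geq2$, then (N) holds. Indeed, $\bt\cdot\bxi$ has no atoms on the event
$\{\bxi\neq\z\}$, whereas a failure of (N) would confine it to a countable set.
Lattice jumps in dimension one are dealt with in Remark~\ref{rem:lattice}.

\emph{General jumps.} Assumption (A5) of \cite{BCMZ} is
$\limsup_{\n{\bt}\to\infty}|\E[e^{\mathrm{i}\bt\cdot\bxi}]|<1$. It implies (N),
because a characteristic function of modulus one at $\bt$ has modulus one at
all integer multiples of $\bt$. Let $I$ be the Legendre transform of $\Lambda$.
Assumption (A6) gives (T) with $c_1=\widehat c_1$ and
$\bc_2=\nabla I(\widehat c_1,\z)$, so
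$\kappa=\widehat c_1\,\partial_{x_1}I(\widehat c_1,\z)$.

\subsection{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Assume \textup{(A1)}, \textup{(A2)}, \textup{(N)} and \textup{(T)}. Conditioned
on survival,
\[
 \tau_x=\frac{x}{c_1}+\frac{d+2}{2\,c_1\be_1\cdot\bc_2}\log x+O_\p(1).
\]
That is,
$\lim_{y\to\infty}\limsup_{x\to\infty}\p(|\tau_x-A(x)|>y\mid S)=0$.
\end{theorem}

Theorem~\ref{thm:main} contains Theorems 1 and 3 of \cite{BCMZ} and Theorems 1
and 2 of \cite{BZ}. Concentration of $\tau_x$ is an input in those papers. Here
it follows from the same estimates with little extra work.

\begin{theorem}\label{thm:tails}
Assume in addition that $\Lambda$ is finite near $\z$, as it is for spherically
symmetric jumps. There are $C,c>0$ such that, for all $x\geq1$ and $y\geq0$,
\[
 \p(|\tau_x-A(x)|>y\mid S)\leq Ce^{-cy}.
\]
\end{theorem}

In particular, the same bound holds around the conditional median, as in
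Theorem~2 of \cite{BCMZ}. The additional hypothesis cannot simply be dropped;
see Remark~\ref{rem:tails}.

\subsection{Proof strategy}\label{sec:strategy}

We work in the frame moving at velocity $c_1\be_1$, and call
$\ell(\bz):=-\bc_2\cdot\bz$ the \emph{lag} of a point $\bz$ of that frame. The
aim is to show that $B_\bz$ is occupied at time $n$ with probability of order
\[
 \mu:=e^{\ell(\bz)}n^{-\gamma},
\]
capped at one, once particles with very negative lag are discarded. For the
target $B_x$, the relation $\mu\asymp1$ is equivalent to $n=A(x)+O(1)$.

The delicate direction is the upper bound on this probability. A first moment
bound with a flat barrier is too large by a factor of order $\log n$, because
particles arrive in clusters, and this factor costs $\log\log x$ in $\tau_x$.
We therefore measure the \emph{union} of the balls around the particles, with
weight $e^{-\ell}$, so that overlapping balls are counted once. Splitting each
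ancestral line at its smallest lag shows that the mean weighted volume at time
$m$ is $O(m^{-1/2})$ (Lemma~\ref{lem:volume}). One application of the branching
property at time $n/2$ then gives the sharp bound
(Proposition~\ref{prop:upper}).

For the lower bound (Proposition~\ref{prop:lower}) we apply the second moment
method to the particles whose lag stays above its own chord. Permuting the
steps of a path does not move its endpoint in $\R^d$. Hence the barrier can be
handled by a one-dimensional cycle lemma after conditioning on the endpoint.
The barrier contributes $n^{-1}$ and the local limit theorem $n^{-d/2}$, which
accounts for $\gamma$.

Several ingredients are borrowed. The cycle lemma is classical
\cite{DM,Takacs}, and cyclic shifts were applied to BRW in
\cite{McDiarmid,ABR}. The second moment method with a barrier comes from
\cite{Bramson}; see also \cite{AS,BDZ}. Splitting a path at its minimum is the
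Wiener--Hopf decomposition, used for BRW in \cite{Aidekon}. Exponentially
weighted integrals of Fisher--KPP solutions, of which our mean volume is a
discrete analogue, are used to locate fronts in \cite{BBD,AHR}. The idea of
bounding a cluster either by its cardinality or by its spatial extent appears
in \cite{BZ}, and the first step of Lemma~\ref{lem:volume} is a simple instance
of it.

\section{Proofs of main results}\label{sec:proofs}

We write $f\ll g$ or $g\gg f$ if $f\leq Cg$ for a constant $C$ that depends
only on $d$, $\{p_i\}$ and the law of $\bxi$. We write $t^+=\max(t,0)$.

\subsection{The tilted random walk}

For $v\in V_n$, put $\bX(v)=\bet(v)-nc_1\be_1$ and $L(v)=\ell(\bX(v))$. Let
$\bS_n$ be a random walk with steps distributed as $\bxi$ under $\p$. Let $\q$
be the law under which each step is reweighted by
$e^{\bc_2\cdot\bxi-\Lambda(\bc_2)}$. Put $\bX_n=\bS_n-nc_1\be_1$ and
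$L_n=\ell(\bX_n)$, and let $\cF_n$ be the $\sigma$-field of the first $n$
steps. Since $\log\rho+\Lambda(\bc_2)=\kappa$, the many-to-one formula reads
\begin{equation}\label{eq:mto}
 \E\Big[\sum_{v\in V_n}F(\bX(v_1),\dots,\bX(v_n))\Big]
 =\E_\q\big[e^{L_n}F(\bX_1,\dots,\bX_n)\big],\qquad F\geq0 .
\end{equation}

We use the local limit theorem of Stone \cite{Stone}: if $\bW_n$ is a random
walk in $\R^k$ whose steps are centered, have finite covariance $\Sigma$ and
satisfy (N), then for each $h>0$,
\[
 \sup_{\by\in\R^k}\Big|n^{k/2}\,\p\big(\bW_n\in\by+[0,h)^k\big)
 -h^kg_\Sigma(\by/\sqrt n)\Big|\longrightarrow0,
\]
where $g_\Sigma$ is the centered Gaussian density. Under $\q$, the steps of
$\bX_n$ and of $L_n$ are centered with finite variance by (T). They satisfy
(N), because (N) depends only on the null sets of the law. Hence, for all
$n\geq1$,
\begin{equation}\label{eq:llt-up}
 \sup_{\by}\q(\bX_n\in B_\by)\ll n^{-d/2},\qquad
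 \sup_{t}\q(|L_n-t|\leq1)\ll n^{-1/2},
\end{equation}
and for all large $n$,
\begin{equation}\label{eq:llt-low}
 \q(\bX_n\in B_\by)\gg n^{-d/2}\qquad\text{whenever }\n{\by}\leq2\sqrt n .
\end{equation}
As $L_1$ is centered and nonconstant, we can also fix $\ee,p,R_0>0$ with
\begin{equation}\label{eq:step}
 \q(\pm L_1\geq2\ee,\ \n{\bX_1}\leq R_0)\geq p\qquad\text{for both signs.}
\end{equation}

\subsection{The cycle lemma}

\begin{lemma}\label{lem:cycle}
Let $m\geq1$, and let $0=Y_0,Y_1,\dots,Y_m$ be real random variables with
exchangeable increments, such that $Y_m=b$ is deterministic. Then
\begin{align}
 \p(Y_k\geq kb/m\text{ for }1\leq k\leq m)&\geq 1/m,\label{eq:cycle-low}\\
 \p(Y_k\geq\ee\text{ for }1\leq k\leq m)&\leq b^+/(\ee m).\label{eq:cycle-up}
\end{align}
\end{lemma}

\begin{proof}
Extend the sequence by $Y_{k+m}=Y_k+b$. For $0\leq r<m$, the shifted path
$(Y_{r+k}-Y_r)_{0\leq k\leq m}$ has the same law as the original one. So each
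probability equals $1/m$ times the expected number of shifts that lie in the
event.

The sequence $Y_r-rb/m$ is periodic, and the shift by a minimizer lies in the
first event. This proves \eqref{eq:cycle-low}. Suppose next that the shifts
$r_1<\dots<r_J$ lie in the second event, with $J\geq1$, and put
$r_{J+1}=r_1+m$. Then $Y_{r_{i+1}}-Y_{r_i}\geq\ee$ for each $i\leq J$. Summing
gives $b\geq J\ee$, which proves \eqref{eq:cycle-up}.
\end{proof}

The steps of a random walk are exchangeable given its endpoint, so the lemma
applies under that conditioning. It yields the two ballot estimates that we
need.

\begin{lemma}\label{lem:ballot}
There is $C_1>0$ such that, for all $m\geq0$, $a\geq0$ and $h\geq1$,
\begin{align}
 \q\big(\min_{k\leq m}(\pm L_k)\geq-a\big)&\ll e^{C_1a}(m+1)^{-1/2},
 \label{eq:ballot1}\\
 \q\big(\min_{k\leq m}L_k\geq0,\ L_m\leq h\big)&\ll h^2(m+1)^{-3/2}.
 \label{eq:ballot2}
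\end{align}
\end{lemma}

\begin{proof}
Let $r=\lceil a/\ee\rceil+1$. Precede a path with $\min_{k\leq m}L_k\geq-a$ by
$r$ steps as in \eqref{eq:step}, with the plus sign. The resulting path has lag
at least $\ee$ at the times $1,\dots,m+r$. By \eqref{eq:cycle-up},
\[
 p^r\,\q\big(\min_{k\leq m}L_k\geq-a\big)
 \leq\frac{\E_\q[L_{m+r}^+]}{\ee(m+r)}\ll(m+1)^{-1/2}.
\]
The same argument applies to $-L$, so \eqref{eq:ballot1} holds. For
\eqref{eq:ballot2}, take $a=0$ and $r=1$, and keep track of the endpoint. The
probability is at most
\[
 \frac{\E_\q\big[L_{m+1}^+;\ L_{m+1}\leq h+R_0\n{\bc_2}\big]}{p\,\ee(m+1)},
\]
and the numerator is $\ll h^2(m+1)^{-1/2}$ by \eqref{eq:llt-up}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The weighted volume of the occupied region}

For Borel $D\subseteq\R^d$, let $\nu(D)=\int_De^{-\ell(\by)}\dd\by$, so that
$\nu(\bz+D)=e^{-\ell(\bz)}\nu(D)$. Let $U_m$ be the union of the balls of
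radius $2$ centered at $\bX(v)$, for $v\in V_m$.

\begin{lemma}\label{lem:volume}
For all $m\geq0$, $\E[\nu(U_m)]\ll(m+1)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $U_j^+$ be the union of the same balls over those $v\in V_j$ with
$L(v_i)\geq0$ for all $i\leq j$. We first show that
\begin{equation}\label{eq:plus}
 \E[\nu(U_j^+)]\ll(j+1)^{-5/4}.
\end{equation}
This is clear for $j=0$. For $j\geq1$, put $h=j^{1/8}$. The ball around $v$ has
$\nu$-measure a constant times $e^{-L(v)}$. By \eqref{eq:mto}, the particles
with $L(v)\leq h$ or $\n{\bX(v)}>j^2$ therefore contribute at most a constant
times
\[
 \q\big(\min_{i\leq j}L_i\geq0,\ L_j\leq h\big)+\q(\n{\bX_j}>j^2)
 \ll h^2j^{-3/2}+j^{-3}\ll j^{-5/4},
\]
where we used \eqref{eq:ballot2} and Chebyshev's inequality. All the other
balls, however many there are, lie in the deterministic set
$\{\by:\n{\by}\leq j^2+2,\ \ell(\by)\geq h-2\n{\bc_2}\}$. Its $\nu$-measure is
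$\ll j^{2d}e^{-h}\ll j^{-5/4}$. This proves \eqref{eq:plus}.

Call $w\in V_k$ a \emph{record} if $L(w)\leq L(w_i)$ for all $i\leq k$. By
\eqref{eq:mto}, time reversal and \eqref{eq:ballot1},
\[
 \E\Big[\sum_{w\in V_k\text{ record}}e^{-L(w)}\Big]
 =\q\big(L_k=\min_{i\leq k}L_i\big)
 =\q\big(\max_{i\leq k}L_i\leq0\big)\ll(k+1)^{-1/2}.
\]
For $v\in V_m$, let $w=v_k$ minimize the lag along the ancestral line of $v$.
Then $w$ is a record, and the ball around $v$ lies in the translate by $\bX(w)$
of the set $U^+_{m-k}$ built from the subtree of $w$. That set is independent
of the first $k$ generations. Hence
\[
 \E[\nu(U_m)]\ll\sum_{k=0}^m(k+1)^{-1/2}(m-k+1)^{-5/4}\ll(m+1)^{-1/2}.
 \qedhere
\]
\end{proof}

\subsubsection{Hitting probabilities}

\begin{proposition}\label{prop:upper}
For all $n\geq1$, $\bz\in\R^d$ and $a\geq0$,
\[
 \p\big(\exists\,v\in V_n:\ \bX(v)\in B_\bz,\ \min_{i\leq n}L(v_i)\geq-a\big)
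 \ll e^{C_1a}\,e^{\ell(\bz)}n^{-\gamma}.
\]
\end{proposition}

\begin{proof}
Let $k=\lceil n/2\rceil$, $m=n-k$ and $E=\{\min_{i\leq k}L_i\geq-a\}$. Applying
\eqref{eq:ballot1} to the first $\lfloor k/2\rfloor$ steps and
\eqref{eq:llt-up} to the remaining ones gives
\begin{equation}\label{eq:firsthalf}
 \sup_\by\q(E,\ \bX_k\in B_\by)\ll e^{C_1a}n^{-(d+1)/2}.
\end{equation}
Suppose that $w\in V_k$, with $\bX(w)=\bs$, has a descendant $v\in V_n$ with
$\bX(v)\in B_\bz$. Then the set $U_m$ built from the subtree of $w$ contains
$B_{\bz-\bs}$. By Markov's inequality for the Lebesgue measure of
$U_m\cap B_{\bz-\bs}$, this has probability
$\ll\int_{B_{\bz-\bs}}\p(\by\in U_m)\dd\by$. Now take a union bound over $w$,
and apply \eqref{eq:mto}, Fubini's theorem and \eqref{eq:firsthalf}. The
probability in the statement is
\[
 \ll\int\E_\q\big[e^{L_k};\,E,\ \bX_k\in B_{\bz-\by}\big]\,
 \p(\by\in U_m)\dd\by
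 \ll e^{C_1a}n^{-(d+1)/2}\,e^{\ell(\bz)}\,\E[\nu(U_m)].
\]
Lemma~\ref{lem:volume} supplies the remaining factor $n^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:lower}
There is $\delta>0$ such that, for all large $n$ and all $\bz$ with
$\n{\bz}\leq\sqrt n$ and $\ell(\bz)\geq\gamma\log n$,
\[
 \p(\exists\,v\in V_n:\ \bX(v)\in B_\bz)\geq\delta .
\]
\end{proposition}

\begin{proof}
Put $\mu=e^{\ell(\bz)}n^{-\gamma}\geq1$ and $Y_k=L_k-\frac knL_n$, so that
$Y_0=Y_n=0$. Let
\[
 G=\{\bX_n\in B_\bz,\ Y_k\geq\ee\text{ for }1\leq k\leq n-1\},
\]
and let $N$ be the number of $v\in V_n$ whose ancestral path satisfies $G$. We
show that $\E[N]\gg\mu$ and $\E[N^2]\ll\E[N]^2$. The claim then follows from
$\p(N\geq1)\geq\E[N]^2/\E[N^2]$.

\smallskip\emph{First moment.} Require the first step to be as in
\eqref{eq:step} with the plus sign, and the last step to be as in
\eqref{eq:step} with the minus sign. Given these two steps, require that
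$\bX_n\in B_\bz$ and that $(L_k)_{1\leq k\leq n-1}$ stay on or above the chord
joining its endpoints. By \eqref{eq:llt-low} and \eqref{eq:cycle-low} for the
$n-2$ middle steps, all this has probability $\gg n^{-d/2}n^{-1}$. On this
event $|L_n|/n\leq\ee$ for large $n$, so $Y_1\geq\ee$ and $Y_{n-1}\geq\ee$.
Since $Y_k-L_k$ is linear in $k$, the path $(Y_k)_{1\leq k\leq n-1}$ also stays
on or above its chord, and $G$ occurs. Thus
\[
 \E[N]=\E_\q[e^{L_n};G]\gg e^{\ell(\bz)}n^{-\gamma}=\mu .
\]

\emph{Second moment.} Let $M_k=\E_\q[e^{L_n-L_k};G\mid\cF_k]$. By
\eqref{eq:mto}, this is the expected number of counted descendants of a
particle of generation $k$ with the given past, and each of its children
contributes $M_k/\rho$ on average. Sort the pairs of distinct counted particles
by the generation $k$ of their last common ancestor. With
$\beta=\rho^{-2}\sum_i i(i-1)p_i$, which is finite by (A1), we get
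\begin{equation}\label{eq:second}
 \E[N^2]-\E[N]=\beta\sum_{k=0}^{n-1}\E_\q[e^{L_k}M_k^2]
 =\beta\,\E[N]^2+\beta\sum_{k=1}^{n-1}\E_\q[e^{L_n}M_k;G].
\end{equation}

Fix $1\leq k\leq n-1$, and put $j=n-k$ and $H_k=L_k-\frac kn\ell(\bz)$. On
$\{\bX_n\in B_\bz\}$ we have
\begin{equation}\label{eq:H}
 Y_k=H_k+O(1),\qquad L_n-L_k=\tfrac jn\ell(\bz)-H_k+O(1),
\end{equation}
with errors at most $\n{\bc_2}$. Given $\bX_k$ and $\bX_n$, the paths
$(Y_i)_{0\leq i\leq k}$ and $(Y_{n-i})_{0\leq i\leq j}$ are independent, have
exchangeable increments, and run from $0$ to the known value $Y_k$. So
\eqref{eq:cycle-up} gives
\begin{equation}\label{eq:arcs}
 \q(G\mid\cF_k,\bX_n)\leq\frac{Y_k^+}{\ee j},\qquad
 \q(G\mid\bX_k,\bX_n)\leq\frac{(Y_k^+)^2}{\ee^2kj},
\end{equation}
and both probabilities vanish unless $\bX_n\in B_\bz$. By the first bound,
\eqref{eq:H} and \eqref{eq:llt-up},
\[
 M_k\ll e^{j\ell(\bz)/n}\,j^{-\gamma}\,(1+|H_k|)e^{-H_k}
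 \ll\mu\,(1+|H_k|)e^{-H_k}.
\]
The last step uses $e^{j\ell(\bz)/n}\leq\mu\,n^{\gamma j/n}$ and
$n^{j/n}\leq1+j$, which follows from Bernoulli's inequality. On
$\{\bX_n\in B_\bz\}$ we have $(Y_k^+)^2(1+|H_k|)e^{-H_k}\ll e^{-|H_k|/2}$,
because $Y_k^+=0$ when $H_k<-\n{\bc_2}$. The second bound in \eqref{eq:arcs}
therefore yields
\[
 \E_\q[e^{L_n}M_k;G]\ll\frac{\mu^2n^\gamma}{kj}\,
 \E_\q\big[e^{-|H_k|/2};\ \bX_n\in B_\bz\big].
\]
By \eqref{eq:H}, up to a bounded error $H_k$ is determined by the lag of either
one of the two blocks of $k$ and $j$ steps. Condition on the shorter block.
Apply the first bound in \eqref{eq:llt-up} to the longer block, and then the
second bound to the shorter one. The last expectation is
$\ll n^{-d/2}\min(k,j)^{-1/2}$, and so
\[
 \E_\q[e^{L_n}M_k;G]\ll\mu^2\min(k,n-k)^{-3/2}.
\]
The sum over $k$ is $\ll\mu^2$. Since $\E[N]\gg\mu\geq1$, \eqref{eq:second}
gives $\E[N^2]\ll\E[N]^2$.
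\end{proof}

\subsubsection{From hitting probabilities to the first passage time}

At time $n$, the center of $B_x$ in the moving frame is
$\bz_n=(x-c_1n)\be_1$, and
\begin{equation}\label{eq:target}
 \ell(\bz_n)=\kappa(n-x/c_1)=\gamma\log x+\kappa(n-A(x)).
\end{equation}

\emph{Proof of the upper bound.} We claim that for each $R>0$ there are $r$ and
$x_0$ with the following property, where $\delta$ is the constant of
Proposition~\ref{prop:lower} and does not depend on $R$.
\begin{itemize}
\item[$(*)$] If $x\geq x_0$ and $\n{\bs}\leq R$, a BRW started at $\bs$ has a
particle in $B_x$ at time $n=\lceil A(x)\rceil+r$ with probability at least
$\delta$.
\end{itemize}
Indeed, by \eqref{eq:target}, the point $\bz=\bz_n-\bs$ satisfies
$\ell(\bz)\geq\gamma\log x+\kappa r-R\n{\bc_2}$. For fixed $r$ and $R$, we have
$n/x\to1/c_1$ and $\n{\bz}=O(\log x)$ as $x\to\infty$. So
Proposition~\ref{prop:lower} applies if first $r$ and then $x_0$ is large
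enough.

Let $Z_k(R)$ be the number of $v\in V_k$ with $\n{\bet(v)}\leq R$. Their
subtrees are independent, so for $x\geq x_0$,
\[
 \p(\tau_x>A(x)+k+r+1,\ S)\leq\E\big[(1-\delta)^{Z_k(R)};\ Z_k\geq1\big].
\]
As $R\to\infty$, the right side tends to $\E[(1-\delta)^{Z_k};Z_k\geq1]$. This
tends to $0$ as $k\to\infty$, since almost surely $Z_k$ is eventually zero or
tends to infinity. Choosing $k$ and then $R$ makes the bound as small as we
wish.

\smallskip
\emph{Proof of the lower bound.} We show that for some $c>0$, all large $x$ and
all $y\geq0$,
\begin{equation}\label{eq:early}
 \p(\tau_x\leq A(x)-y)\ll e^{-cy}.
\end{equation}
We may assume $y\leq A(x)\leq2x/c_1$. Put $c=\kappa/(8+2C_1)$ and $a=cy$.
Counting the particles that are the first on their line to have lag below $-a$,
\eqref{eq:mto} gives
\[
 \p(\exists\,v:L(v)<-a)
 \leq\sum_{n\geq1}\E_\q\big[e^{L_n};\ L_n<-a\leq\min_{i<n}L_i\big]\leq e^{-a}.
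\]
Outside this event, a visit to $B_x$ at time $n$ forces
$\ell(\bz_n)\geq-a-\n{\bc_2}$. Since $a\leq\kappa x/(4c_1)$, it follows from
\eqref{eq:target} that $n\geq x/(2c_1)$ when $x$ is large. By
Proposition~\ref{prop:upper} and \eqref{eq:target},
\[
 \p(\tau_x\leq A(x)-y)
 \ll e^{-a}+e^{C_1a}\sum_{x/(2c_1)\leq n\leq A(x)-y}
 \Big(\frac xn\Big)^{\gamma}e^{\kappa(n-A(x))}
 \ll e^{-a}+e^{C_1a-\kappa y}\ll e^{-cy}.
\]
Since $\p(S)>0$, the two bounds prove Theorem~\ref{thm:main}.\qed

\begin{remark}[Lattice jumps in dimension one]\label{rem:lattice}
When $d=1$, assumption (A3) of \cite{BCMZ} allows a symmetric law supported on
$b+h\Z$, with $h$ maximal. Symmetry gives $2b\in h\Z$, so all particles lie in
$\Gamma=h\Z\cup(b+h\Z)$, and $\tau_x=\infty$ if $B_x$ misses $\Gamma$. Along
all other $x$, Theorem~\ref{thm:main} holds with the same proof. Replace
Stone's theorem by Gnedenko's \cite[\S49]{GK}: for a centered walk $W_n$ with
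finite variance $\sigma^2$ and maximal span $h$, one has
$\sqrt n\,\p(W_n=t)-hg_{\sigma^2}(t/\sqrt n)\to0$ uniformly over $t$ in the
coset of $h\Z$ that carries $W_n$. Then \eqref{eq:llt-up} is unchanged, while
\eqref{eq:llt-low} and Proposition~\ref{prop:lower} hold whenever the ball
meets the coset carrying $\bX_n$. In the proof of the upper bound, this means
that $B_x$ must meet $(k+n)b+h\Z$, which is arranged by replacing $r$ with
$r+1$ if necessary.
\end{remark}

\subsection{Exponential tails: proof of Theorem \ref{thm:tails}}

The lower tail is \eqref{eq:early}; for bounded $x$ it is trivial, as
$\tau_x\geq0$. For the upper tail we first show that a particle can send a
descendant to any unit ball in linear time, with probability bounded below.

Stone's theorem now applies to $\bS_n$ under $\p$, so we can fix $m$ with
$\rho^m\p(\bS_m\in B_\by)\geq2$ for all $\n{\by}\leq2$. Consider a particle in
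$B_\by$, and let $N$ count its descendants in $B_{\by'}$ after $m$ generations,
where $\n{\by-\by'}\leq1$. Then $\E[N]\geq2$ and
$\E[N^2]\leq\E[Z_m^2]=:1/\delta'<\infty$, so
\[
 \E[(1-\delta')^N]\leq1-\delta'\E[N]+\tfrac12\delta'^2\E[N^2]\leq1-\delta'.
\]
By induction on $j$, whenever $\n{\by-\by'}\leq j$, a particle in $B_\by$ has a
descendant in $B_{\by'}$ after $jm$ generations with probability at least
$\delta'$.

Use this to reach $B_\z$, and then apply $(*)$ with $R=1$. If $x<x_0$, go
directly to $B_x$ instead. We obtain $C_2$ such that, for all $x\geq1$ and all
$\bs$, a BRW started at $\bs$ visits $B_x$ by time $A(x)+C_2(1+\n{\bs})$ with
probability at least $\delta\delta'$. By Chernoff's bound, there is $C_3$ with
$\rho^k\p(\n{\bS_k}>C_3k)\ll e^{-k}$. Conditioning on generation $k$ gives
\[
 \p\big(\tau_x>A(x)+k+C_2(1+C_3k),\ S\big)
 \ll e^{-k}+\E\big[(1-\delta\delta')^{Z_k};\ Z_k\geq1\big].
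\]
The last term equals $f_k(1-\delta\delta')-f_k(0)$, where $f_k$ is the $k$-th
iterate of the offspring generating function $f$. For each $s\in[0,1)$,
$f_k(s)$ converges to the extinction probability $q$, and $f'(q)<1$
\cite[Chapter~I]{AN}. So the convergence is exponentially fast in $k$. Taking
$k$ proportional to $y$ completes the proof.\qed

\begin{remark}\label{rem:tails}
Theorem~2 of \cite{BCMZ} is stated without exponential moments at the origin,
but some such condition is needed for exponential tails. Take $d=1$, $p_2=1$,
and a centered jump that is bounded above and has a density of order
$|t|^{-3}$ as $t\to-\infty$. The assumptions of Theorem~\ref{thm:main} hold.
Both children of the root land below $-2c_1y$ with probability of order
$y^{-4}$. On that event, \eqref{eq:early} shows that $\tau_x>A(x)+y$ with
conditional probability $1-O(e^{-cy})$.
\end{remark}

\section{Concluding remarks}

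The logarithmic correction to the FPT comes from two estimates at a fixed time,
Propositions~\ref{prop:upper} and~\ref{prop:lower}, and neither uses symmetry
of the jumps. The proof of Theorem~\ref{thm:main} uses the finiteness of
$\Lambda$ near $\bc_2$ only to ensure that the tilted step has mean $c_1\be_1$
and finite variance.

The argument does not recover the description of the genealogy near the front
obtained in \cite{BZ}, and we have not treated the delayed branching model of
\cite{BCMZ}. Both papers also ask about the limiting law of the $O_\p(1)$ term,
which is not addressed here. The proof of Proposition~\ref{prop:upper} suggests
determining the limit of $\sqrt m\,\E[\nu(U_m)]$ as a first step.

\end{document}
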